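\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{lema}[equation]{Lemma}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The isomorphism problem for Hardy spaces]{The isomorphism problem for Hardy spaces associated with Schr\"odinger operators and other semigroup generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta+V$ on $\R^d$, $d\geq 1$, where $V\geq 0$ is an arbitrary locally integrable potential. We prove that some unitary operator on $L^2(\R^d)$ is an isomorphism of the Hardy space $H^1_L$ onto the classical space $H^1(\R^d)$, with bounds depending only on $d$. More generally, $H^1_L$ is isomorphic to $H^1(\R^d)$ for every operator $L$ on a non-atomic doubling space of infinite measure which has a bounded holomorphic functional calculus and generates a locally compact semigroup with Davies--Gaffney estimates. Neither self-adjointness nor kernel bounds are needed. We also classify the Hardy spaces of Schr\"odinger operators up to isomorphisms which send atoms to molecules. A complete invariant is the family of dyadic cubes $Q$ on which the Neumann ground state energy of $L$ is at most $\ell(Q)^{-2}$, taken up to bounded distance.
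\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $V\geq 0$ be a locally integrable function on $\R^d$, $d\geq 1$, and let $L=-\Delta+V$ be the self-adjoint operator given by the form $\E(f)=\int (|\nabla f|^2+V|f|^2)\,dx$. The operators $K_t=e^{-tL}$ have kernels which obey
\begin{equation}\label{gauss}
0\leq K_t(x,y)\leq (4\pi t)^{-d/2}e^{-|x-y|^2/4t}.
\end{equation}
The Hardy space $H^1_L$ consists of the integrable functions $f$ for which the norm
$$\|f\|_{H^1_L}=\Big\|\sup_{t>0}|K_tf|\Big\|_{L^1}$$
is finite. For $V=0$ this is the classical space $H^1(\R^d)$.

Dziuba\'nski and Zienkiewicz compared the two spaces under the hypothesis
\begin{equation}\label{green}
d\geq 3,\qquad \sup_x\int_{\R^d}|x-y|^{2-d}V(y)\,dy<\infty .
\end{equation}
They found two isomorphisms of $H^1_L$ onto $H^1(\R^d)$: multiplication by a bounded $L$-harmonic function \cite{DZ2}, and the operator $(-\Delta)^{1/2}L^{-1/2}$ \cite{DZ3}. A smaller class of potentials had been treated in \cite{DP}. The mechanism in \cite{DZ3} is local, in the sense that an atom associated with a ball goes to a molecule associated with the same ball.

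Both maps are automorphisms of $L^1$, and in general no such map exists. Indeed, $H^1_L$ is dense in $L^1$ when $V=1$, while $H^1(\R^d)$ is not. For other classes of potentials $H^1_L$ has been described by atoms whose cancellation depends on $V$ (see \cite{CZ}, \cite{DZ1}, \cite{PSY}). This leaves two questions. Is $H^1_L$ always isomorphic to the classical Hardy space? For which potentials can the isomorphism be local? We answer both.

\begin{teo}\label{main}
For every $d\geq 1$ there is a constant $C$ with the following property. If $0\leq V\in L^1_{\rm loc}(\R^d)$ and $L=-\Delta+V$, then there is a unitary operator $U$ on $L^2(\R^d)$ which extends to an isomorphism of $H^1_L$ onto $H^1(\R^d)$, and
$$C^{-1}\|f\|_{H^1_L}\leq \|Uf\|_{H^1(\R^d)}\leq C\|f\|_{H^1_L}.$$
\end{teo}

The same phenomenon occurs in the general theory of Hardy spaces associated with operators. Let $(X,\rho)$ be a metric space with a Borel regular measure $\mu$ which vanishes on points and, for some integer $n$, satisfies
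$$0<\mu(B(x,\lambda r))\leq C_0\lambda^n\mu(B(x,r))<\infty,\qquad \lambda\geq1,\ r>0 .$$
Let $\Omega\subset X$ have infinite measure. Functions on $\Omega$ are extended by zero to $X$. Consider an operator $L$ on $L^2(\Omega;\mathbb C^N)$ with the following properties.
\begin{enumerate}
\item[(H1)] $L$ is sectorial of angle less than $\pi/2$ and has a bounded holomorphic functional calculus.
\item[(H2)] For some $m\geq 2$, all measurable sets $E,E'$ and all $t>0$,
$$\|\one_Ee^{-tL}\one_{E'}\|_{L^2\to L^2}\leq C\exp\big(-c\rho(E,E')/t^{1/m}\big).$$
\item[(H3)] $\one_Be^{-tL}$ is a compact operator for every ball $B$ and every $t>0$.
\end{enumerate}
The Davies--Gaffney estimate implies (H2) with $m=2$. Fix an integer $M\geq 4n+3$ and put
$$S_Lf(x)=\Big(\int_0^\infty\int_{B(x,t)}|(t^mL)^Me^{-t^mL}f(y)|^2\frac{d\mu(y)\,dt}{\mu(B(x,t))\,t}\Big)^{1/2},\qquad x\in X.$$
Let $Y_L$ be the closure of the range of $L$. For $1\leq p\leq 2$ the space $H^p_L$ is the completion of $\{f\in Y_L:S_Lf\in L^p\}$ in the norm $\|S_Lf\|_{L^p(X)}$. In the settings of \cite{AMR}, \cite{DL}, \cite{DY}, \cite{HLMMY}, \cite{HM}, \cite{HMM} these are the spaces studied there, and they do not depend on $M\geq1$. For Schr\"odinger operators the two definitions of $H^1_L$ agree (see Section \ref{last}).

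\begin{teo}\label{general}
Assume {\rm (H1)--(H3)} and let $d\geq1$. There is a bounded invertible operator $U:Y_L\to L^2(\R^d)$ such that
$$C^{-1}\|S_Lf\|_{L^p(X)}\leq\|S_{-\Delta}Uf\|_{L^p(\R^d)}\leq C\|S_Lf\|_{L^p(X)},\qquad 1\leq p\leq 2.$$
Thus $U$ extends to an isomorphism of $H^1_L$ onto $H^1(\R^d)$, and of $H^p_L$ onto $L^p(\R^d)$ for $1<p\leq2$. If $L$ is self-adjoint, then $U$ can be taken unitary. The constant $C$ depends only on $d$, $C_0$, $n$, $M$ and the constants in {\rm (H1)} and {\rm (H2)}.
\end{teo}

Maurey's theorem \cite{Ma} and Fefferman's duality theorem now give the following.

\begin{coro}
Under {\rm (H1)--(H3)} the space $H^1_L$ has an unconditional basis, and its dual is isomorphic to $BMO(\R)$.
\end{coro}

Condition (H3) cannot be omitted. For $L=I$ on $L^2(\R^d)$ the space $H^1_L$ is an $\ell^1$-sum of Hilbert spaces, which is not isomorphic to $H^1(\R^d)$ (see \cite{Mu}).

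We return to Schr\"odinger operators and to the second question. Let $B$ be a ball of radius $r$. Following \cite{DZ3}, but with $L^2$ normalization, we call $a=(I-K_{r^2})b$ an \emph{$L$-atom} for $B$ if $\operatorname{supp}b\subset B$ and $\|b\|_{L^2}\leq|B|^{-1/2}$. We call $g$ an \emph{$(L,\varepsilon)$-molecule} for $B$ if $\|g\|_{L^2}\leq |B|^{-1/2}$ and
\begin{equation}\label{molecule}
\|g\|_{L^2(\R^d\setminus\lambda B)}+\|K_{\lambda^2r^2}g\|_{L^2}\leq\lambda^{-d/2-\varepsilon}|B|^{-1/2}\qquad\text{for }\lambda\geq1 .
\end{equation}
The second term expresses cancellation. If $V=0$ and $0<\varepsilon<1$, its bound amounts, up to a constant factor, to $\int g=0$.

For a cube $Q$ with center $x_Q$ and side length $\ell(Q)$ put
$$\nu_V(Q)=\ell(Q)^2\inf\Big\{\int_Q(|\nabla f|^2+V|f|^2)\,dx:\ f\in W^{1,2}(Q),\ \|f\|_{L^2(Q)}=1\Big\}.$$
Let $\D_V$ be the family of dyadic cubes with $\nu_V(Q)\leq 1$. We compare the sizes and positions of two cubes by means of
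\begin{equation}\label{kappa}
\kappa(Q,Q')=\frac{\ell(Q)+\ell(Q')+|x_Q-x_{Q'}|}{\min(\ell(Q),\ell(Q'))}.
\end{equation}
Two families are \emph{equivalent} if there is $C$ such that for each cube $Q$ of either family the other one contains a cube $Q'$ with $\kappa(Q,Q')\leq C$.

\begin{teo}\label{local}
Let $L_i=-\Delta+V_i$, where $0\leq V_i\in L^1_{\rm loc}(\R^d)$, $i=1,2$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The families $\D_{V_1}$ and $\D_{V_2}$ are equivalent.
\item[(b)] There are a bounded invertible operator $U$ on $L^2(\R^d)$ and $C,\varepsilon>0$ such that, for every ball $B$, the operator $C^{-1}U$ sends $L_1$-atoms for $B$ to $(L_2,\varepsilon)$-molecules for $B$, and $C^{-1}U^{-1}$ sends $L_2$-atoms for $B$ to $(L_1,\varepsilon)$-molecules for $B$.
\item[(c)] There is a unitary operator $U$ as in {\rm (b)}, with $\varepsilon=1/2$, which extends to an isomorphism of $H^1_{L_1}$ onto $H^1_{L_2}$ and whose kernel is bounded by $C|x-y|^{-d}$ off the diagonal.
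\end{enumerate}
\end{teo}

\begin{coro}\label{classical}
An operator as in {\rm (b)} or {\rm (c)} exists for the pair $-\Delta+V$, $-\Delta$ if and only if $\sup_Q\nu_V(Q)<\infty$, where $Q$ runs over the dyadic cubes.
\end{coro}

Behind Theorem \ref{local} is a concrete model, valid for every $V$: the space $H^1_L$ is the dyadic Hardy space built on the cubes of $\D_V$ alone (Proposition \ref{model}).

\medskip
\noindent{\bf Example 1.} Theorem \ref{general} applies to $-\operatorname{div}A\nabla$ on $\R^d$ with bounded measurable complex elliptic coefficients, and to the Hodge Laplacian on differential forms of any complete non-compact doubling manifold. In both cases (H3) follows from Rellich's theorem. It also applies to every non-negative self-adjoint operator on $L^2(\Omega)$ with a Gaussian upper bound, since $\one_Be^{-tL}$ is then Hilbert--Schmidt.

\noindent{\bf Example 2.} Constant test functions give $\nu_V(Q)\leq\ell(Q)^{2-d}\int_QV$. So the condition of Corollary \ref{classical} follows from (\ref{green}). It also holds for $V\in L^{d/2,\infty}(\R^d)$, $d\geq 3$, and in particular for $V=c|x|^{-2}$, which violates (\ref{green}).

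\noindent{\bf Example 3.} Let $V=|x|^a$, $a\geq0$. By constant test functions and (\ref{hbound}) below, $\D_V$ is equivalent to the family of dyadic cubes with $\ell(Q)\leq(1+|x_Q|)^{-a/2}$. The corresponding Hardy spaces are all isomorphic, but no two of them are related as in Theorem \ref{local}.

\medskip
Isomorphism theorems for classical, martingale and atomic Hardy spaces go back to Maurey \cite{Ma} and M\"uller; see \cite{Mu}. From that theory we borrow the decomposition method of Pe{\l}czy\'nski \cite{Pe} and the block bases of Gamlen and Gaudet \cite{GG} and Jones \cite{Jo}. Frame decompositions of $H^1_L$ under pointwise kernel assumptions are given in \cite{DLSY}. The variational construction of Section \ref{ground} follows Lemari\'e \cite{Le} and Owhadi \cite{Ow}. What we add to it is a choice of constraints that works for every potential. The idea of describing $-\Delta+V$ by a family of cubes comes from the work of Fefferman and Phong \cite{Fe}.

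\section{Sequence spaces}

In this section and the next one $1\leq p\leq 2$. The bounds of all maps depend only on the quantities listed in Theorem \ref{general}.

By a \emph{scale} we mean a Hilbert space $Y$ with lower semicontinuous norms $\|\cdot\|_{(p)}:Y\to[0,\infty]$. A \emph{morphism} is a linear map which has a common bound for the Hilbert norm and for all the norms $\|\cdot\|_{(p)}$. The least such bound is its norm. We write $Y\simeq Y'$ if there is a bijective morphism whose inverse is a morphism. We write $Y\prec Y'$ if there are morphisms $J:Y\to Y'$ and $R:Y'\to Y$ with $RJ=I$. If moreover $R=J^*$, we say that $Y\prec Y'$ \emph{orthogonally}. These relations are transitive.

To prove $Y\prec Y'$ it suffices to find morphisms $J,R$ with
\begin{equation}\label{perturb}
\|RJ-I\|\leq 1/2 .
\end{equation}
Indeed, the binomial series then defines a morphism $(RJ)^{-1/2}$, and we pass to $J(RJ)^{-1/2}$ and $(RJ)^{-1/2}R$. This preserves the relation $R=J^*$.

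A direct sum of scales is their Hilbert sum with the norms $(\sum_i\|y_i\|_{(p)}^p)^{1/p}$. The sum of countably many copies of $Y$ is denoted by $Y^\infty$.

\begin{lema}\label{pel}
If $Y^\infty\prec Z$ and $Z^\infty\prec Y$, then $Y\simeq Z$. If both relations hold orthogonally, the isomorphism is unitary.
\end{lema}

\begin{proof}
Let $J,R$ realize $Z^\infty\prec Y$. The map $y\mapsto(Ry,y-JRy)$ gives $Y\simeq Z^\infty\oplus\ker R$, and it is unitary if $R=J^*$. Since $Z\oplus Z^\infty\simeq Z^\infty$, we get $Z\oplus Y\simeq Y$. By symmetry $Z\oplus Y\simeq Z$.
\end{proof}

Given countably many sets $A_i$ of finite positive measure and Hilbert spaces $\HH_i$, let $F(A_i;\HH_i)$ be the space $\bigoplus_i\HH_i$ with the norms
$$\|c\|_{(p)}=\Big\|\Big(\sum_i\|c_i\|^2\mu(A_i)^{-1}\one_{A_i}\Big)^{1/2}\Big\|_{L^p}.$$
We omit $\HH_i$ when $\HH_i=\mathbb C$. The Hardy--Littlewood maximal operator $\mathcal M$ of $X$ is bounded on $L^q(X;\ell^s)$ for $1<q,s<\infty$; this is the Fefferman--Stein inequality, see \cite{GLY}. The case $q=2p$, $s=4$ yields the following principle.
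\begin{equation}\label{shrink}
\parbox{0.8\textwidth}{If $A_i\subset B_i$, where $B_i$ are balls and $\mu(A_i)\geq c\mu(B_i)$, then the families $(A_i)$ and $(B_i)$ define equivalent norms.}
\end{equation}

We use the dyadic cubes of Christ \cite{Ch}. For some $\delta\in(0,1)$ there are partitions $\D_j$, $j\in\mathbb Z$, of $X$ up to null sets, such that $\D_{j+1}$ refines $\D_j$ and
$$B(x_Q,c\ell(Q))\subset Q\subset B(x_Q,C\ell(Q)),\qquad \ell(Q)=\delta^j,\quad Q\in\D_j .$$
Let $\D$ be the disjoint union of the $\D_j$. In $\R^d$ we take the usual dyadic cubes. Define $\kappa$ by (\ref{kappa}), with the distance $\rho$. Then $\kappa(Q,Q'')\leq2\kappa(Q,Q')\kappa(Q',Q'')$ and, by doubling,
\begin{equation}\label{count}
\#\{Q':\kappa(Q,Q')\leq\lambda\}\leq C\lambda^{n+1},\qquad \sum_{Q'}\kappa(Q,Q')^{-n-2}\leq C .
\end{equation}
The next lemma is a version of the almost diagonal estimate of \cite{FJ}.

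\begin{lema}\label{ad}
A matrix of operators $T_{QQ'}:\HH_{Q'}\to\HH'_Q$ with $\|T_{QQ'}\|\leq\kappa(Q,Q')^{-M}$ defines a morphism $F(Q;\HH_Q)\to F(Q;\HH'_Q)$ of norm at most $C$.
\end{lema}

\begin{proof}
Put $u_k=\sum_{Q'\in\D_k}\|c_{Q'}\|\mu(Q')^{-1/2}\one_{Q'}$. Let $x\in Q\in\D_j$, $Q'\in\D_k$ and $\kappa=\kappa(Q,Q')$. The ball $B(x,C\kappa\ell(Q'))$ contains $Q'$ and has measure at most $C\kappa^n\mu(Q')$. Hence the value of $u_k$ on $Q'$ is at most $C\kappa^{2n}(\mathcal Mu_k^{1/2}(x))^2$. Moreover $\mu(Q')\leq C\kappa^n\mu(Q)$ and $\kappa^{-1}\leq\delta^{|j-k|}$. Since $M\geq4n+3$, (\ref{count}) gives
$$\mu(Q)^{-1/2}\|(Tc)_Q\|\leq C\sum_k\delta^{|j-k|}\big(\mathcal Mu_k^{1/2}(x)\big)^2 .$$
Now apply Young's inequality in $\ell^2(\mathbb Z)$ and the boundedness of $\mathcal M$ on $L^{2p}(\ell^4)$.
\end{proof}

A \emph{forest} is a family $(A_i)$ of sets of finite positive measure in some measure space, indexed by the vertices of countably many rooted trees, with two properties. The sets of the roots are disjoint. Each vertex $i$ has finitely many children, whose sets are disjoint subsets of $A_i$. A child may have the same set as its parent.

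\begin{lema}\label{forest}
If $1\leq\dim\HH_Q<\infty$ for all $Q\in\D$, then $F(Q;\HH_Q)$ is unitarily isomorphic to $F(A_i)$ for some forest $(A_i)$. The bounds do not depend on the dimensions.
\end{lema}

\begin{proof}
Divide $\D$ into classes, two cubes being in one class if they have a common ancestor. In each class choose a cube $Q^0$, and let $Q^1,Q^2,\dots$ be its successive ancestors. The cubes which are not in these chains form a forest.

Since $\mu(X)=\infty$, we have $\mu(Q^k)\to\infty$. Let $k'<k$ be the last index with $\mu(Q^{k'})<\mu(Q^k)$, and put $A^k=Q^k\setminus Q^{k'}$. If there is no such index, put $A^k=Q^k$. In the first case $A^k$ contains a child of $Q^{k'+1}$, so in both cases $\mu(A^k)\geq c\mu(Q^k)$. By (\ref{shrink}) we may replace $Q^k$ by $A^k$. Moving the sets $A^k$ to a second copy of $X$ changes the norms by a factor of at most $2$. Up to null sets any two of them are equal or disjoint, and each occurs finitely often, so they form a forest too. Finally, choose orthonormal bases in the $\HH_Q$ and replace each vertex by a chain of $\dim\HH_Q$ vertices with the same set.
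\end{proof}

\begin{lema}\label{gg}
Let $\mathcal F\subset\D$, and let $G$ be the set of points which lie in cubes $Q\in\mathcal F$ with arbitrarily small $\ell(Q)$. If $\mu(G)=\infty$, then $F(A_i)\prec F(\mathcal F)$ orthogonally for every forest $(A_i)$.
\end{lema}

\begin{proof}
Discard the cubes with $\mu(Q\cap G)<\mu(Q)/2$. By the density theorem this changes $G$ only by a null set. Call the remaining sets $Q\cap G$ \emph{cells}. By (\ref{shrink}) we may compute the norms with cells in place of cubes.

Since points have measure zero, $G$ and every cell can be partitioned, up to a null set, into cells of measure less than any given number. Consequently a cell $E$ can be partitioned into strictly smaller cells arranged in groups of prescribed total measures, provided these add up to $\mu(E)$. To see this, lay the cells of a fine partition one after another along an interval of length $\mu(E)$, and mark the prescribed division points. Subdivide the cells which straddle a marked point, and repeat with the mesh tending to zero. The same procedure works for $G$, with a half-line in place of the interval.

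Write $|A_i|$ for the measure of $A_i$. Starting from the roots, we obtain in this way families $\mathcal B_i$ of disjoint cells whose unions $H_i$ form a forest with $\mu(H_i)=|A_i|$, and for which
\begin{equation}\label{compat}
\mu(E\cap H_{i'})=\mu(E)\,|A_{i'}|/|A_i|\qquad\text{if $E\in\mathcal B_i$ and $i'$ is a child of $i$.}
\end{equation}
Each cell of $\mathcal B_{i'}$ lies strictly inside a cell of $\mathcal B_i$. So no cell belongs to two families, and (\ref{compat}) extends by induction to all descendants $i'$ of $i$.

Put $(Jc)_E=(\mu(E)/|A_i|)^{1/2}c_i$ for $E\in\mathcal B_i$, and $(Jc)_E=0$ for the other cells. The square function of $Jc$ is $(\sum_i|c_i|^2|A_i|^{-1}\one_{H_i})^{1/2}$. Hence $J$ preserves all the norms.

Let $\mathbb E$ be the conditional expectation on $\bigcup_iH_i$ with respect to the $\sigma$-algebra generated by the $H_i$. Testing on these sets, we see from (\ref{compat}) that $\mathbb E\one_E=\mu(E)|A_i|^{-1}\one_{H_i}$ for $E\in\mathcal B_i$. Thus, for any sequence $b$,
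$$\mathbb E\Big(\sum_{E\in\mathcal B_i}b_E\,\mu(E)^{-1/2}\one_E\Big)=(J^*b)_i\,|A_i|^{-1/2}\one_{H_i}.$$
Since $\mathbb E$ is a contraction on $L^p(\ell^2)$, it follows that $\|J^*b\|_{(p)}\leq\|b\|_{(p)}$.
\end{proof}

\section{Proof of Theorem \ref{general}}

Let $\Theta_t=c_M(t^mL)^Me^{-t^mL}$, where $c_M>0$ and $c_M^2\int_0^\infty t^{2mM}e^{-2t^m}\frac{dt}t=1$. Put
$$\bA f(x,t)=\Theta_tf(x),\qquad \bS g=\int_0^\infty\Theta_tg(\cdot,t)\frac{dt}t,\qquad \bP=\bA\bS .$$
By (H1) and McIntosh's theorem \cite{Mc}, $L$ and $L^*$ satisfy quadratic estimates. That is, $\bA$ and $\bS$ are bounded between $L^2(\Omega)$ and $L^2(d\mu\,dt/t)$. The operator $\bS$ takes values in $Y_L$, and $\bS\bA$ is the projection onto $Y_L$ along $\ker L$. In particular $\bP\bA=\bA$.

Fix $\gamma$ with $\operatorname{diam}Q\leq\gamma\delta\ell(Q)$ for all $Q$. The sets $W_Q=Q\times(\gamma\delta\ell(Q),\gamma\ell(Q)]$ partition $X\times(0,\infty)$. This identifies $L^2(d\mu\,dt/t)$ with $F(Q;\HH_Q)$, where $\HH_Q=L^2(W_Q;\mathbb C^N)$. Write $\bA_Q=\one_{W_Q}\bA$. The cone $\{(y,t):\rho(x,y)<t\}$ contains $W_Q$ if $x\in Q$, and it meets $W_Q$ only if $x\in B(x_Q,C\ell(Q))$. So (\ref{shrink}) gives
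\begin{equation}\label{tent}
\|S_Lf\|_{L^p}\sim\|\bA f\|_{(p)} .
\end{equation}
We make $Y_L$ a scale by setting $\|f\|_{(p)}=\|\bA f\|_{(p)}$. Everything so far holds for any $M\geq1$.

The $k$-th derivative of $s\mapsto\one_Ee^{-sL}\one_{E'}$ has norm $O(s^{-k})$, by analyticity. Interpolating between derivatives on $[t,2t]$, we see that (H2) holds, with other constants, for each family $(tL)^ke^{-tL}$. Now
$$\Theta_t\Theta_s=c_M^2(ts)^{mM}\tau^{-2M}(\tau L)^{2M}e^{-\tau L},\qquad\tau=t^m+s^m.$$
Therefore the matrix of $\bP$ satisfies
\begin{equation}\label{Pbound}
\|\bP_{QQ'}\|\leq C\kappa(Q,Q')^{-2M}.
\end{equation}
By Lemma \ref{ad}, $\bP$ and $\bS$ are morphisms. Splitting $f$ into annuli around $Q$ we also get
\begin{equation}\label{Abound}
\|\bA_Qf\|^2\leq C\int|f(x)|^2e^{-c\rho(x,Q)/\ell(Q)}\,d\mu(x).
\end{equation}

\begin{lema}\label{small}
Let $\pi=\bigoplus_Q\pi_Q$, where $\pi_Q$ are orthogonal projections in $\HH_Q$ with $\|\pi_Q\bA_Q\|\leq\eta$. Then the morphism $\pi\bP$ has norm at most $C\eta^{1/2}$.
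\end{lema}

\begin{proof}
The entries of $\pi\bP$ are bounded by $C\min(\eta,\kappa^{-2M})\leq C\eta^{1/2}\kappa^{-M}$, so Lemma \ref{ad} applies.
\end{proof}

\begin{lema}\label{upper}
We have $Y_L\prec F(A_i)$ for some forest $(A_i)$, orthogonally if $L$ is self-adjoint.
\end{lema}

\begin{proof}
The operator $\bA_Q^*\bA_Q$ is a norm convergent integral of the operators $\Theta_t^*\one_Q\Theta_t$, which are compact by (H3). So $\bA_Q$ is compact, and there is a non-zero finite rank orthogonal projection $\pi_Q$ with $\|(I-\pi_Q)\bA_Q\|\leq\eta$. Put $J=\pi\bA$ and $R=\bS\pi$. On $Y_L$ we have $I-RJ=\bS(I-\pi)\bP\bA$. By Lemma \ref{small}, (\ref{perturb}) holds if $\eta$ is small. Hence $Y_L\prec F(Q;\pi_Q\HH_Q)$, and Lemma \ref{forest} applies. If $L$ is self-adjoint, then $\bS=\bA^*$ and $R=J^*$.
\end{proof}

For the opposite embedding we need many cubes on which $\bA_Q$ is not small. Call $Q$ \emph{active} if $\|\bA_Q\|>\eta$.

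\begin{lema}\label{active}
If $\eta$ is a sufficiently small constant, then almost every point of $\Omega$ lies in active cubes with arbitrarily small $\ell(Q)$.
\end{lema}

\begin{proof}
Otherwise there is a bounded set $G_0\subset\Omega$ of positive measure which meets no sufficiently small active cube. On a subset $G\subset G_0$ of positive measure the density of $G_0$ in $B(x,s)$ tends to $1$ uniformly as $s\to0$. Hence there is $r_0$ such that $\rho(Q,G)\geq\ell(Q)$ for every active $Q$ with $\ell(Q)\leq r_0$. With $c$ from (\ref{Abound}), consider the Marcinkiewicz sums
$$\omega_r(x)=\sum_{Q\text{ active},\ \ell(Q)\leq r}e^{-c\rho(x,Q)/\ell(Q)} .$$
By doubling, the integral over $G$ of the term belonging to $Q$ is at most $C\int_Qe^{-c\rho(y,G)/2\ell(Q)}d\mu(y)$. Thus
\begin{equation}\nonumber\begin{split}
\int_G\omega_{r_0}\,d\mu&\leq C\int_X\ \sum_{j:\ \delta^j\leq\min(r_0,\rho(y,G))}e^{-c\rho(y,G)/2\delta^j}\,d\mu(y)\\
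&\leq C\int_Xe^{-c\rho(y,G)/4r_0}\,d\mu(y)<\infty .
\end{split}\end{equation}
So $\omega_r\to0$ almost everywhere on $G$ as $r\to0$. Choose $r=\delta^j$ and a set $G'\subset G$ of positive measure on which $\omega_r\leq\eta$.

Let $f$ be supported in $G'$. We estimate $\sum_{\ell(Q)\leq r}\|\bA_Qf\|^2$. By (\ref{Abound}) the active cubes contribute at most $C\eta\|f\|^2$. The same bound holds for the other cubes, by Lemma \ref{small} and the identity $\bA=\bP\bA$. Next,
$$\Phi=I-\int_0^{\gamma r}\Theta_t^2\frac{dt}t$$
is a polynomial in $L$ times $e^{-2(\gamma r)^mL}$. The boundedness of $\bS$ gives $\|f-\Phi f\|\leq C\eta^{1/2}\|f\|$. Fix $\eta$ with $C\eta^{1/2}\leq1/2$. Then $\Phi$ is bounded below on $L^2(G';\mathbb C^N)$, and this space has infinite dimension because $\mu$ vanishes on points. On the other hand, by (H2), $e^{-tL}\one_{G'}$ is a norm limit of operators $\one_Be^{-tL}\one_{G'}$. So $\Phi\one_{G'}$ is compact by (H3), a contradiction.
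\end{proof}

\begin{lema}\label{lower}
We have $F(A_i)\prec Y_L$ for every forest $(A_i)$, orthogonally if $L$ is self-adjoint.
\end{lema}

\begin{proof}
Fix $\eta$ as in Lemma \ref{active}, and let $Q$ be active. From $\bA_Q=\sum_{Q'}\bP_{QQ'}\bA_{Q'}$, (\ref{Pbound}) and (\ref{count}) we find a cube $Q^*$ with $\kappa(Q,Q^*)\leq C$ and $\|\bP_{QQ^*}\|\geq c$. So there are $v_Q\in\HH_{Q^*}$ and $w_Q\in\HH_Q$ with
$$\|v_Q\|+\|w_Q\|\leq C,\qquad\langle\bP v_Q,w_Q\rangle=1 .$$
If $L$ is self-adjoint, then $\bP_{QQ}=\bA_Q\bA_Q^*$, and we take $Q^*=Q$ and $v_Q=w_Q$.

Let $\lambda$ be a large constant. By (\ref{count}) the active cubes can be divided into finitely many families, in each of which $\kappa(Q,Q')>\lambda$ for $Q\neq Q'$. Since $\mu(\Omega)=\infty$, Lemma \ref{active} shows that one of them, say $\mathcal F$, satisfies the hypothesis of Lemma \ref{gg}. Put
$$Jc=\bS\sum_{Q\in\mathcal F}c_Qv_Q,\qquad Rf=\big(\langle\bA f,w_Q\rangle\big)_{Q\in\mathcal F}.$$
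By Lemma \ref{ad} these are morphisms between $F(\mathcal F)$ and $Y_L$, and $R=J^*$ in the self-adjoint case. The diagonal entries of $RJ$ equal $1$. The others are at most $C\kappa^{-2M}\leq C\lambda^{-M}\kappa^{-M}$. Hence (\ref{perturb}) holds for large $\lambda$, and $F(A_i)\prec F(\mathcal F)\prec Y_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $L$ and $L'$ satisfy (H1)--(H3), possibly on different spaces. Countably many disjoint copies of a forest form a forest. So Lemma \ref{upper} gives $Y_L^\infty\prec F(A_i)$ for some forest, and Lemma \ref{lower} gives $F(A_i)\prec Y_{L'}$. In the same way $Y_{L'}^\infty\prec Y_L$. By Lemma \ref{pel}, $Y_L\simeq Y_{L'}$, unitarily if both operators are self-adjoint. Take $L'=-\Delta$ on $\R^d$ and use (\ref{tent}).
\end{proof}

\section{Ground states and a dyadic model}\label{ground}

From now on $L=-\Delta+V$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. The operator $L$ is injective, so $Y_L=L^2(\R^d)$. The constants in this section do not depend on $V$. Put $p_t(x)=t(t+|x|)^{-d-1}$.

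\begin{prop}\label{model}
There is an orthonormal basis $\{\psi_Q\}_{Q\in\D_V}$ of $L^2(\R^d)$ such that, with $r=\ell(Q)$,
\begin{align}
|K_{t^2}\psi_Q(x)|&\leq Cr^{d/2}\frac r{r+t}\,p_{r+t}(x-x_Q),&&t\geq0,\label{E1}\\
|(I-K_{t^2})\psi_Q(x)|&\leq Cr^{d/2}(t/r)^{1/2}p_r(x-x_Q),&&0<t\leq r.\label{E2}
\end{align}
For every $M\geq1$ in the definition of $S_L$ and every $f\in L^2(\R^d)$,
\begin{equation}\label{E3}
\|S_Lf\|_{L^1}\sim\Big\|\Big(\sum_{Q\in\D_V}|\langle f,\psi_Q\rangle|^2|Q|^{-1}\one_Q\Big)^{1/2}\Big\|_{L^1}.
\end{equation}
\end{prop}

Let $\E_Q(f)=\int_Q(|\nabla f|^2+V|f|^2)\,dx$. The operator on $L^2(Q)$ defined by this form, with no boundary condition imposed, has discrete spectrum. Its first eigenvalue is $\nu_V(Q)\ell(Q)^{-2}$. By the min-max principle the second one is at least $\pi^2\ell(Q)^{-2}$. Let $h_Q$ be a normalized ground state, extended by zero. The semigroup of this operator is dominated by the Neumann heat semigroup of $Q$ (see \cite{Ou}). Using this at time $\ell(Q)^2$ we get
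\begin{equation}\label{hbound}
\|h_Q\|_{L^\infty}\leq C_1e^{\nu_V(Q)}|Q|^{-1/2}.
\end{equation}
For $Q\in\D_V$ we can therefore multiply $h_Q$ by a cut-off function and obtain $u_Q$, supported in the interior of $Q$, with
\begin{equation}\label{cut}
\|u_Q\|\leq1,\qquad\|u_Q-h_Q\|\leq1/4,\qquad\E(u_Q)\leq C\ell(Q)^{-2}.
\end{equation}

\begin{lema}\label{many}
Let $Q$ be a dyadic cube with $\nu_V(Q)\leq\lambda$, and let $k\geq0$, $4^k\geq2\lambda$. Then at least $ce^{-2\lambda}2^{kd}$ dyadic subcubes of $Q$ of side $2^{-k}\ell(Q)$ belong to $\D_V$.
\end{lema}

\begin{proof}
If such a subcube $Q'$ is not in $\D_V$, then $\int_{Q'}|h_Q|^2\leq4^{-k}\ell(Q)^2\E_{Q'}(h_Q)$. These integrals add up to at most $1/2$. By (\ref{hbound}) each of the remaining subcubes contributes at most $C_1^2e^{2\lambda}2^{-kd}$ to $\int|h_Q|^2=1$.
\end{proof}

Fix a power of two $\Lambda\geq8$, depending only on $d$, such that $\Lambda^{1/2}\geq eC_1$ and every $Q\in\D_V$ contains at least two cubes of $\D_V$ of side $\ell(Q)/\Lambda$. Put
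$$r_j=\Lambda^{-j},\qquad\A_j=\{Q\in\D_V:\ell(Q)=r_j\},\qquad\A=\bigcup_{j\in\mathbb Z}\A_j .$$
We say that a map between indexed families of cubes has \emph{bounded displacement} if $\kappa$ is bounded on the pairs formed by a cube and its image.

\begin{lema}\label{match}
Let $(Q_\alpha)$ be a family of dyadic cubes in which each cube occurs a bounded number of times. If there is a map of bounded displacement from this family to $\D_V$, then there is an injective one with values in $\A$.
\end{lema}

\begin{proof}
Let $R_\alpha\in\D_V$ be the image of $Q_\alpha$. Consider the indices with $r_{j+1}<\ell(Q_\alpha)\leq r_j$. Each of the corresponding cubes $R_\alpha$ meets at most $C$ of the others, counted with multiplicity. By Lemma \ref{many} there is $l$, independent of $j$, such that each of them contains more than $C$ cubes of $\A_{j+l}$. We can therefore choose, one index after another, distinct cubes of $\A_{j+l}$ inside the $R_\alpha$. Different $j$ lead to cubes of different sizes.
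\end{proof}

The ground states on cubes of consecutive sizes do not span nested spaces. The next lemma corrects this.

\begin{lema}\label{nested}
There are non-zero functions $\phi_Q$, $Q\in\A$, supported in $Q$, with the following properties. Let $\mathcal S_j$ be the closed span of $\{\phi_Q\}_{Q\in\A_j}$, and let $\Pi_j$ be the orthogonal projection onto $\mathcal S_j$.
\begin{enumerate}
\item[(i)] $\mathcal S_j\subset\mathcal S_{j+1}$.
\item[(ii)] $\|f\|\leq\|\Pi_jf\|+2r_j\E(f)^{1/2}$ for all $f$ in the form domain.
\item[(iii)] For $g\in\mathcal S_j$ there is $u$ in the form domain with $\Pi_ju=g$ and $r_j\E(u)^{1/2}\leq C\|g\|$.
\item[(iv)] $1/2\leq\|\phi_Q\|\leq1$, and for $0<t\leq\Lambda r$, where $r=\ell(Q)$,
$$p_t*|\phi_Q|(x)\leq Cr^{d/2}(r/t)^{1/2}p_r(x-x_Q).$$
\end{enumerate}
\end{lema}

\begin{proof}
Let $E_k$ be the orthogonal projection onto the closed span of $\{h_Q\}_{Q\in\A_k}$. On each dyadic cube $Q'$ of side $r_k$ it is the spectral projection of $\E_{Q'}$ for the interval $[0,r_k^{-2}]$. Hence
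\begin{equation}\label{Ek}
\|(I-E_k)f\|_{L^2(Q)}\leq r_k\E_Q(f)^{1/2}\qquad\text{for dyadic $Q$ with }\ell(Q)\geq r_k .
\end{equation}
For $Q\in\A_j$ consider $h^k=E_kE_{k-1}\cdots E_jh_Q$, $k\geq j$. These functions are supported in $Q$ and have norm at most $1$. By (\ref{Ek}),
$$|\langle f,h^k-h^{k-1}\rangle|=|\langle(I-E_k)f,h^{k-1}\rangle|\leq r_k\E_Q(f)^{1/2}.$$
So $h^k$ converges weakly to a function $\phi_Q$ with $\|\phi_Q\|\leq 1$ and
\begin{equation}\label{close}
|\langle f,\phi_Q-h_Q\rangle|\leq\tfrac17\,r_j\E_Q(f)^{1/2}.
\end{equation}
Expanding $E_{j+1}h_Q$ we obtain
\begin{equation}\label{refine}
\phi_Q=\sum_{Q'\in\A_{j+1},\ Q'\subset Q}\langle h_Q,h_{Q'}\rangle\phi_{Q'},
\end{equation}
which proves (i). By (\ref{close}), $\|E_jf\|\leq\|\Pi_jf\|+r_j\E(f)^{1/2}$. Together with (\ref{Ek}) this gives (ii).

Taking $f=h_Q$ in (\ref{close}) and using (\ref{cut}), we get $|\langle u_Q,\phi_Q\rangle|\geq1/2$. In particular $\|\phi_Q\|\geq1/2$. For $g=\sum a_Q\phi_Q$ the function $u=\sum a_Q\|\phi_Q\|^2\langle u_Q,\phi_Q\rangle^{-1}u_Q$ satisfies (iii).

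By (\ref{hbound}) the coefficients in (\ref{refine}) have modulus at most $eC_1\Lambda^{-d/2}\leq\Lambda^{(1-d)/2}$. Iterating, we find $\|\phi_Q\|_{L^2(Q')}\leq(r_k/r)^{(d-1)/2}$ for every dyadic cube $Q'$ of side $r_k\leq r$. Therefore the mean of $|\phi_Q|$ over any ball of radius at least $t$ is at most $Cr^{-d/2}(r/t)^{1/2}$. This gives (iv) for $x\in3Q$. For the other $x$ use $\|\phi_Q\|_{L^1}\leq r^{d/2}$.
\end{proof}

Call an operator $T$ \emph{$r_j$-local} if $\|\one_QT\one_{Q'}\|\leq Ce^{-c|x_Q-x_{Q'}|/r_j}$ for all dyadic cubes $Q,Q'$ of side $r_j$. Sums and products of such operators are $r_j$-local. We also need the following well known fact (see \cite{Ja}).
\begin{equation}\label{inverse}
\text{If $T$ is $r_j$-local and $c\leq T\leq C$, then $T^{-1/2}$ is $r_j$-local.}
\end{equation}
Indeed, put $R=I-T/C$. Then $\|\one_QR^k\one_{Q'}\|$ is bounded both by $(1-c/C)^k$ and by $C_2^ke^{-c'|x_Q-x_{Q'}|/r_j}$. A geometric mean of these bounds, with a small weight on the second, can be summed in the binomial series for $(I-R)^{-1/2}$.

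\begin{proof}[Proof of Proposition \ref{model}]
\emph{Step 1. An orthogonal decomposition.} Let $\mathcal W_j$ be the set of $u$ in the form domain with $\Pi_ju=0$, and let $\mathcal N_j=L^{1/2}\mathcal W_j$. By Lemma \ref{nested} (i) and (ii), these are closed subspaces of $L^2$ which decrease to $\{0\}$ as $j\to\infty$. Their union is dense. Indeed, if $f$ is in the form domain and $u$ is given by (iii) for $g=\Pi_jf$, then $f-u\in\mathcal W_j$ and $\E(u)\leq Cr_j^{-2}\|f\|^2\to0$ as $j\to-\infty$. Hence
$$L^2(\R^d)=\bigoplus_{j\in\mathbb Z}(\mathcal N_j\ominus\mathcal N_{j+1}).$$

\emph{Step 2. The constrained Green operator.} Fix $j$ and write $r=r_j$, $T=r^2L+\Pi_j$. By (ii), $T\geq1/5$. We show that $T^{-1}$ is $r$-local by the argument of Combes and Thomas \cite{CT}. Let $\theta$ be a bounded real Lipschitz function with $|\nabla\theta|\leq\beta/r$, $\beta\leq1$. The projection $\Pi_j$ commutes with $\one_Q$ for dyadic cubes of side $r$, so $\|e^\theta\Pi_je^{-\theta}-\Pi_j\|\leq C\beta$. For $f$ in the domain of $L$ and $u=e^\theta f$ we get
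\begin{equation}\nonumber\begin{split}
\operatorname{Re}\langle e^\theta Tf,u\rangle&=r^2\E(u)-r^2\|u\nabla\theta\|^2+\operatorname{Re}\langle e^\theta\Pi_je^{-\theta}u,u\rangle\\
&\geq(1/5-C\beta)\|u\|^2 .
\end{split}\end{equation}
For a small constant $\beta$ this gives $\|e^\theta T^{-1}e^{-\theta}\|\leq10$. Locality follows on taking for $\theta$ a multiple of a truncated distance function.

Let $B$ be the operator $\Pi_jT^{-1}$ on $\mathcal S_j$. For $g,u$ as in (iii),
$$\|g\|^2=\langle g,u\rangle\leq\langle Bg,g\rangle^{1/2}\|T^{1/2}u\|\leq C\langle Bg,g\rangle^{1/2}\|g\| .$$
So $B\geq c$. By (\ref{inverse}), applied to $B\Pi_j+I-\Pi_j$, the operator $B^{-1}\Pi_j$ is $r$-local. Define the self-adjoint operator
$$G=T^{-1}-T^{-1}B^{-1}\Pi_jT^{-1}.$$
Then $\Pi_jG=0$, and so
\begin{equation}\label{LG}
r^2LG=TG=I-B^{-1}\Pi_jT^{-1}.
\end{equation}
Thus $G$ and $r^2LG$ are $r$-local, $G$ maps $L^2$ into $\mathcal W_j$, and
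\begin{equation}\label{weak}
r^2\langle L^{1/2}Gg,L^{1/2}u\rangle=\langle g,u\rangle\qquad\text{for }g\in L^2,\ u\in\mathcal W_j .
\end{equation}

\emph{Step 3. The basis.} Let $\mathcal Z_j=\mathcal S_{j+1}\ominus\mathcal S_j$, and let $\Gamma$ be the operator $(\Pi_{j+1}-\Pi_j)G$ on $\mathcal Z_j$. By (\ref{weak}), $\langle\Gamma g,g\rangle=\|rL^{1/2}Gg\|^2$. Given $g\in\mathcal Z_j$, take $u$ with $\Pi_{j+1}u=g$ as in (iii). Then $u\in\mathcal W_j$, and (\ref{weak}) gives $\|g\|^2\leq C\langle\Gamma g,g\rangle^{1/2}\|g\|$. So $\Gamma\geq c$, and as before $\Gamma^{-1/2}(\Pi_{j+1}-\Pi_j)$ is $r$-local.

The map $rL^{1/2}G\Gamma^{-1/2}$ is an isometry of $\mathcal Z_j$ into $\mathcal N_j$. By (\ref{weak}), a vector $L^{1/2}u$ with $u\in\mathcal W_j$ is orthogonal to its range exactly when $u\perp\mathcal Z_j$, that is, when $u\in\mathcal W_{j+1}$. So the range is $\mathcal N_j\ominus\mathcal N_{j+1}$.

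The space $\mathcal Z_j$ is the orthogonal sum of the spaces $\one_Q\mathcal Z_j$, $\ell(Q)=r$, and
\begin{equation}\label{dim}
\dim\one_Q\mathcal Z_j=\#\{Q'\in\A_{j+1}:Q'\subset Q\}-\one_{\A_j}(Q).
\end{equation}
Choose an orthonormal basis $\{e_\alpha\}$ of $\mathcal Z_j$ with each $e_\alpha$ supported in such a cube $Q_\alpha$. Let $x_\alpha$ be its center, and put
$$\chi_\alpha=G\Gamma^{-1/2}e_\alpha,\qquad\psi_\alpha=rL^{1/2}\chi_\alpha .$$
As $j$ runs over $\mathbb Z$ we obtain an orthonormal basis $\{\psi_\alpha\}$ of $L^2(\R^d)$. By (\ref{LG}) and locality, $r^2L\chi_\alpha\in\mathcal S_{j+1}$ and
\begin{equation}\label{decay}
\|\chi_\alpha\|_{L^2(Q)}+\|r^2L\chi_\alpha\|_{L^2(Q)}\leq Ce^{-c|x_Q-x_\alpha|/r}\qquad\text{for }\ell(Q)=r .
\end{equation}

\emph{Step 4. Estimates.} By (\ref{gauss}) and analyticity, the kernels of $(sL)^kK_s$ are bounded by $C_ks^{-d/2}e^{-c|x-y|^2/s}$ (see \cite{Ou}). Hence the kernel of
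$$tL^{1/2}K_{t^2}=\frac t{\sqrt\pi}\int_0^\infty LK_{t^2+s}\frac{ds}{\sqrt s}$$
is bounded by $Cp_t(x-y)$. For $t\geq r$ this and (\ref{decay}) give
$$|K_{t^2}\psi_\alpha(x)|\leq C\frac rt\,p_t*|\chi_\alpha|(x)\leq Cr^{d/2}\frac rt\,p_t(x-x_\alpha).$$
For $t\leq r$ expand $r^2L\chi_\alpha$ in the functions $\phi_Q$, $Q\in\A_{j+1}$. The coefficients decay as in (\ref{decay}), so Lemma \ref{nested} (iv) gives
\begin{equation}\label{smooth}
|t^2LK_{t^2}\psi_\alpha(x)|\leq C\frac tr\,p_t*|r^2L\chi_\alpha|(x)\leq Cr^{d/2}\Big(\frac tr\Big)^{1/2}p_r(x-x_\alpha).
\end{equation}
Integration against $dt/t$ yields (\ref{E2}) for $\psi_\alpha$. The case $t\leq r$ of (\ref{E1}) follows from (\ref{E2}) and the case $t=r$.

Let $M\geq1$. We can write $\Theta_t$ as $K_{t^2/2}$, or as $t^2LK_{t^2/2}$, followed by an operator with a Gaussian bound. Thus (\ref{E1}) and (\ref{smooth}) imply
$$|\Theta_t\psi_\alpha(x)|\leq Cr^{d/2}\min(t/r,r/t)^{1/2}p_{r+t}(x-x_\alpha).$$
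If $\ell_-\leq\ell_+$ are the side lengths of $Q$ and $Q_\alpha$ in increasing order, it follows that
$$\|\bA_Q\psi_\alpha\|\leq C\Big(\frac{\ell_-}{\ell_+}\Big)^{(d+1)/2}\Big(1+\frac{|x_Q-x_\alpha|}{\ell_+}\Big)^{-d-1}.$$
By \cite[Theorem 3.3]{FJ}, a matrix indexed by dyadic cubes with this bound is bounded for the norm $\|\cdot\|_{(1)}$. Each cube occurs at most $\Lambda^d$ times among the $Q_\alpha$. So, if $\Psi c=\sum c_\alpha\psi_\alpha$, both $\bA\Psi$ and its adjoint are bounded for $\|\cdot\|_{(1)}$. Since $\bA f=(\bA\Psi)\Psi^*f$ and $\Psi^*f=(\bA\Psi)^*\bA f$, we conclude from (\ref{tent}) that $\|S_Lf\|_{L^1}\sim\|\Psi^*f\|_{(1)}$.

\emph{Step 5. Indexing by $\D_V$.} By (\ref{dim}) each $Q_\alpha$ contains a cube of $\D_V$ of side $\ell(Q_\alpha)/\Lambda$. By (\ref{dim}) and the choice of $\Lambda$, each cube of $\A$ occurs among the $Q_\alpha$. So Lemma \ref{match} provides injections of bounded displacement between $(Q_\alpha)$ and $\D_V$, in both directions. The Cantor--Bernstein construction gives a bijection which agrees at each point with the first injection or with the inverse of the second. It has bounded displacement too. Relabelling by this bijection preserves (\ref{E1}) and (\ref{E2}), and (\ref{E3}) follows from (\ref{shrink}).
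\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{local}}\label{last}

For $M=1$ and $f\in L^2(\R^d)$ one has
\begin{equation}\label{maxsq}
\|S_Lf\|_{L^1}\sim\Big\|\sup_{t>0}|K_tf|\Big\|_{L^1},
\end{equation}
because both sides are equivalent to an atomic norm; see \cite[Chapters 4 and 8]{HLMMY} and \cite{SY}. The proofs use only self-adjointness and (\ref{gauss}), so the constants depend only on $d$. By (\ref{E3}), the equivalence holds for every $M\geq1$. The atomic decomposition recalled in \cite[Section 3]{DZ3} shows that $H^1_L\cap L^2$ is dense in $H^1_L$. So the two definitions of $H^1_L$ agree.

\begin{proof}[Proof of Theorem \ref{main}]
By the spectral theorem and (\ref{gauss}), $L$ satisfies (H1)--(H3) with $m=2$ and constants depending only on $d$. Apply Theorem \ref{general}, and use (\ref{maxsq}) for $L$ and for $-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
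Write $K_t^i=e^{-tL_i}$. Clearly (c) implies (b).

Assume (a). Lemma \ref{match} and the Cantor--Bernstein construction give a bijection $\sigma:\D_{V_1}\to\D_{V_2}$ of bounded displacement. Let $\{\psi_Q^i\}$ be the bases of Proposition \ref{model}, and define a unitary operator by $U\psi_Q^1=\psi^2_{\sigma(Q)}$. By (\ref{E3}), (\ref{shrink}) and (\ref{maxsq}) it extends to an isomorphism of $H^1_{L_1}$ onto $H^1_{L_2}$.

Write $U=\sum_rU_r$, where $r$ runs over the powers of two and $U_r$ comes from the cubes of side $r$. The function $\psi^2_{\sigma(Q)}$ satisfies (\ref{E1}) for $L_2$ with the center and side length of $Q$. Since $p_t$ is comparable to the Poisson kernel,
$$\sum_{\ell(Q)=r}r^dp_t(x-x_Q)p_s(y-x_Q)\leq Cp_{t+s}(x-y)\qquad\text{for }t,s\geq r .$$
So the kernel of $U_r$ is bounded by $Cp_r(x-y)$, and the sum over $r$ is at most $C|x-y|^{-d}$. In the same way, by (\ref{E1}) and (\ref{E2}), the kernel of $K^2_{t^2}U_r(I-K^1_{s^2})$ is bounded by
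\begin{equation}\label{kernel}
\frac{Cr}{r+t}\times\begin{cases}(s/r)^{1/2}p_{r+t}(x-y),&r\geq s,\\ p_{r+t}(x-y)+(r/s)\,p_{s+t}(x-y),&r<s.\end{cases}
\end{equation}
If $t=0$ and $|x-y|\geq s$, the sum of (\ref{kernel}) over $r$ is at most $Cs^{1/2}|x-y|^{-d-1/2}$. If $t\geq s$, the sum over $r$ of the norms of (\ref{kernel}) in $L^2(dx)$ is at most $C(s/t)^{1/2}t^{-d/2}$.

Now let $a=(I-K^1_{s^2})b$ be an $L_1$-atom for $B=B(y_0,s)$. Then $\|b\|_{L^1}\leq1$ and $\|Ua\|\leq|B|^{-1/2}$. The two bounds give
$$|Ua(x)|\leq\frac{Cs^{1/2}}{|x-y_0|^{d+1/2}}\quad(x\notin2B),\qquad\|K^2_{t^2}Ua\|\leq\frac{Cs^{1/2}}{t^{(d+1)/2}}\quad(t\geq s).$$
Thus $Ua$ is a bounded multiple of an $(L_2,1/2)$-molecule for $B$. The operator $U^{-1}$ has the same form as $U$, so (c) holds.

Assume (b), and let $R\in\D_{V_2}$. We measure lengths in units of $\ell(R)$ and place the origin at $x_R$. No constant below depends on $R$. Let $u=u_R$ be the function from (\ref{cut}) for $L_2$. The spectral theorem and Jensen's inequality give $\langle u,K^2_1u\rangle\geq c$, while (\ref{gauss}) gives $\|K^2_{\tau^2}u\|\leq C\tau^{-d/2}$. For a large constant $\tau$ put
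$$a=(I-K^2_{\tau^2})u,\qquad f=U^*K^2_1u .$$
Then $\|f\|\leq C$ and $|\langle U^{-1}a,f\rangle|=|\langle a,K_1^2u\rangle|\geq c/2$. The function $a$ is a bounded multiple of an $L_2$-atom for $B(0,\tau)$. So $U^{-1}a$ decays as in (\ref{molecule}), and there are constants $\tau_0,c_0>0$ with
\begin{equation}\label{mass}
\|f\|_{L^2(B(0,\tau_0))}\geq c_0 .
\end{equation}

Next we show that $f$ is close to a function of bounded $L_1$-energy. Let $s<1$, and tile $\R^d$ by cubes $P$ of side $s/\sqrt d$. Let $b$ be supported in $P$, $\|b\|=1$, and put $g=U(I-K^1_{s^2})b$. By (b), $g$ satisfies the molecule estimates for $B(x_P,s)$ with $C$ in place of $|B|^{-1/2}$. We have
$$\langle b,(I-K^1_{s^2})f\rangle=\langle K^2_1g,u\rangle=\langle g,K^2_1u\rangle .$$
By the cancellation of $g$ this is $O(s^{d/2+\varepsilon})$. For $|x_P|\geq2$ it is also $O\big((s/|x_P|)^{d/2+\varepsilon}+e^{-c|x_P|^2}\big)$; here we use the decay of $g$ outside $B(x_P,|x_P|/2)$ and that of $K_1^2u$ inside this ball. Take the supremum over $b$, square, and sum over $P$. Using the first bound for $|x_P|\leq D$ and the second one for $|x_P|>D$, where $D\geq 2$, we obtain
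$$\|(I-K^1_{s^2})f\|^2\leq C\big(D^ds^{2\varepsilon}+s^{-d}e^{-cD^2}\big).$$
With $D=2s^{-\varepsilon/d}$ the right side tends to zero as $s\to0$. Fix $s$ for which it is at most $c_0^2/4$.

By (\ref{mass}), the function $v=K^1_{s^2}f$ satisfies $\|v\|_{L^2(B(0,\tau_0))}\geq c_0/2$. Moreover $\|L_1^{1/2}v\|\leq C/s$. Hence one of the dyadic unit cubes $Q$ which meet $B(0,\tau_0)$ has $\nu_{V_1}(Q)\leq C$. By Lemma \ref{many} it contains a cube $R'\in\D_{V_1}$ with $\kappa(R,R')\leq C$. Exchanging the roles of $L_1$ and $L_2$ we get (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
For the zero potential the family $\D_V$ consists of all dyadic cubes. So we have to decide when $\D_V$ is equivalent to $\D$. If $\sup_Q\nu_V(Q)<\infty$, this is so by Lemma \ref{many}. Conversely, assume the equivalence and let $Q$ be a dyadic cube. Take a dyadic subcube $Q'$ of side $2^{-k}\ell(Q)$ which touches $x_Q$, and a cube $R\in\D_V$ with $\kappa(Q',R)\leq C$. If $k$ is a large constant, then $R\subset Q$. The test function $u_R$ from (\ref{cut}) now shows that $\nu_V(Q)\leq C$.
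\end{proof}

\end{document}
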